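\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\So}{{\sf S}}
\newcommand{\No}{{\sf N}}
\newcommand{\We}{{\sf W}}
\newcommand{\Ea}{{\sf E}}
\newcommand{\ad}{{\sf ad}}
\newcommand{\too}{\longrightarrow}

\title{Undecidability of regular nice labellings in bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Thiagarajan conjectured that every regular event structure is the unfolding of a finite $1$-safe Petri net. Chalopin and Chepoi \cite{CC} refuted this by constructing a regular event structure with no {\it regular nice labelling}, and they conjectured that no algorithm can decide whether such a labelling exists. We prove their conjecture. The problem is undecidable even for event structures that have no three pairwise concurrent events and whose degree is at most an absolute constant. Hence one cannot decide whether such an event structure comes from a finite $1$-safe net, and when it does, the size of the smallest net has no computable bound. The proof has two parts. First, we show that labels transported along the squares of a complex need only finite memory if the complex has no large directed rectangles. Second, we encode an arbitrary instance of the domino problem over one fixed tile set, in such a way that the instance does not affect the degree.
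\end{abstract}

\section{Introduction}

An {\it event structure} records the causality and the conflicts among the events of a concurrent computation \cite{NPW}. Every finite $1$-safe Petri net unfolds to an event structure, and this event structure is {\it regular}: it has bounded branching and finitely many futures up to isomorphism. Thiagarajan \cite{Th} conjectured the converse. The difficulty is that a net also gives names to the events. These names form a {\it regular nice labelling} (Definition \ref{nice}), and an event structure comes from a net exactly when it has such a labelling (Theorem \ref{nets}). The conjecture holds for conflict-free event structures \cite{NT} and for context-free ones \cite{BDR}. It is false in general, as Chalopin and Chepoi \cite{CC} showed using a square complex of Wise \cite{Wi}.

A small example shows where the obstruction comes from. Suppose that a first process repeatedly chooses between two options $0$ and $1$, and that every step of a second, concurrent process exchanges the meanings of the two options. An event must keep its name while the second process moves, so the names cannot be $0$ and $1$. We can repair this by remembering the parity of the number of steps of the second process. In general, each history of one process acts on the possible futures of the other, as a kind of holonomy, and finite memory may not suffice to undo this action.

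In the last section of \cite{CC}, Chalopin and Chepoi conjectured that no algorithm decides whether a regular event structure has a regular nice labelling. They suggested a reduction from the tiling problem for $4$-way deterministic tile sets, which is undecidable by Lukkarila \cite{Lu}. They proved that an aperiodic tile set of this kind, such as that of Kari and Papasoglu \cite{KP}, gives an event structure with no regular nice labelling. It remained to construct a labelling when there is no tiling. Their positive result, based on the theorems of Agol \cite{Ag} and Haglund and Wise \cite{HW}, requires the whole universal cover of the complex to be hyperbolic. This does not follow from the absence of tilings, since a flat in the universal cover may contain reflected tiles. Moreover, the degree in that reduction grows with the tile set.

In this paper, we prove the conjecture with the degree bounded once and for all. The input is a finite {\it square system} $Y$ with an initial state $q$, which describes a regular event structure with domain $D(Y,q)$ (Definitions \ref{system} and \ref{unfold}). From a set $\tau$ of Wang tiles, we compute a square system for which the following equivalences hold.
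\[
\begin{array}{c}
\text{$\tau$ does not tile the plane}\\
\Updownarrow\\
\text{the system has no $N\times N$ rectangle for some $N$}\\
\Updownarrow\\
\text{its event structure has a regular nice labelling}
\end{array}
\]

We now describe the steps. The first one supplies the missing labelling. Its proof is elementary, and it assumes nothing about undirected flats.

\begin{thm}[Proposition \ref{positive}]
If a square system $Y$ has no $N\times N$ rectangle for some $N$, then $D(Y,q)$ has a regular nice labelling for every state $q$.
\end{thm}

In the other direction, we use the pigeonhole argument of \cite{CC} to find a periodic pattern in every large rectangle of a regularly labelled domain (Proposition \ref{negative}).

To bound the degree, we fix a single $4$-way deterministic tile set $T$, obtained from a theorem of Le Gloannec and Ollinger \cite{LO}. In large squares of a tiling by $T$, the rows and the columns have addresses in $\NN^2$, and the tile at a crossing shows whether the two addresses are equal or adjacent. Every row and every column then carries one tile of $\tau$. This extra information never changes along its row or column, so it can be chosen one bit at a time. Thus only $T$ contributes to the degree, and we obtain our main result.

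\begin{thm}[Theorem \ref{main}]
There is a constant $\Delta$ such that the following problem is undecidable: given a square system $Y$ of degree at most $\Delta$ and a state $q$, determine whether $D(Y,q)$ has a regular nice labelling.
\end{thm}

All these event structures have a nice labelling with $2\Delta$ labels (Lemma \ref{isnice}), so the undecidability is caused by the regularity requirement alone. For Petri nets, we have the following.

\begin{cor}[Corollaries \ref{netcor} and \ref{size}]
It is undecidable whether the event structure of a square system of degree at most $\Delta$ is the unfolding of a finite $1$-safe Petri net. Among the systems for which it is, the number of places of a smallest such net is not bounded by any computable function of the size of the system.
\end{cor}

\section{Conventions}

This section fixes our terms for event structures, tile sets and square complexes, and states the known results that we use. We put $\NN=\{0,1,2,\dots\}$. Graphs and paths are directed. A path of length $0$ is called {\it empty}, and it remembers its vertex.

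\subsection{Event structures}

\begin{df}
\begin{enumerate}
\item An {\it event structure} is a set $E$ with a partial order $\leq$ and an irreflexive symmetric relation $\#$, called the {\it conflict}, such that $\{e'\mid e'\leq e\}$ is finite for every $e$, and $e\,\#\,e'\leq e''$ implies $e\,\#\,e''$. Two events are {\it concurrent} if they are incomparable and not in conflict.
\item A {\it configuration} is a finite downward closed subset of $E$ with no two elements in conflict. The {\it domain} of $E$ is the graph whose vertices are the configurations, with an edge $c\to c'$ whenever $c'$ is obtained from $c$ by adding one event.
\item A {\it square} of the domain consists of the four edges among four distinct configurations $c$, $c\cup\{e\}$, $c\cup\{e'\}$ and $c\cup\{e,e'\}$.
\item The {\it future} $F(v)$ of a vertex $v$ of a graph is the subgraph induced on the vertices reachable from $v$.
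\item The {\it degree} of $E$ is the supremum of the out-degrees of its domain. We say that $E$ is {\it regular} if its degree is finite and its domain has finitely many futures up to isomorphism.
\end{enumerate}
\end{df}

\begin{df}\label{nice}
A {\it nice labelling} of a domain is a map from its edges to a finite set such that
\begin{itemize}
\item opposite edges of a square have the same label,
\item distinct edges leaving a vertex have distinct labels.
\end{itemize}
Its {\it index} is the number of futures up to label-preserving isomorphism. It is {\it regular} if its index is finite.
\end{df}

The unfolding of a finite $1$-safe net with $n$ places is nicely labelled by the transitions of the net. This labelling has index at most $2^n$, since a labelled future is determined by the current marking.

Conversely, the classes of labelled futures of a regular nice labelling are the states of a finite coherent stably concurrent automaton that unfolds to the domain. Morin \cite{Mo} showed that such automata describe the same event structures as finite forward-stable asynchronous systems. These are the regular trace event structures, which are the unfoldings of finite $1$-safe nets by Thiagarajan \cite{Th}. We need the resulting statement only for Corollary \ref{netcor} and the part of Corollary \ref{size} about nets.

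\begin{thm}[\cite{Mo,Th}]\label{nets}
An event structure is isomorphic to the unfolding of a finite $1$-safe Petri net if and only if its domain has a regular nice labelling. \qed
\end{thm}

\subsection{Tile sets}

\begin{df}
\begin{enumerate}
\item A {\it tile set} is a non-empty finite set $T$ with maps $\So,\No$ to a set of {\it horizontal colours} and maps $\We,\Ea$ to a disjoint set of {\it vertical colours}. We suppose that every colour is used.
\item A {\it tiling} of $P\subset\Z^2$ is a map $\theta:P\too T$ such that
\[
\Ea\,\theta(i,j)=\We\,\theta(i+1,j),\qquad \No\,\theta(i,j)=\So\,\theta(i,j+1)
\]
whenever both sides are defined.
\item We say that $T$ is {\it $4$-way deterministic} if each of the maps $(\So,\We)$, $(\So,\Ea)$, $(\No,\We)$ and $(\No,\Ea)$ is injective on $T$.
\end{enumerate}
\end{df}

By compactness, a tile set tiles $\Z^2$ if it tiles arbitrarily large squares.

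\begin{thm}[Berger \cite{Be}]\label{berger}
It is undecidable whether a given tile set tiles $\Z^2$. \qed
\end{thm}

\begin{df}
A {\it $2\times2$ substitution} on a non-empty finite set $A$ is a map $s:A\too A^{\{0,1\}^2}$. It acts on finite or infinite arrays $c$ by
\[
s(c)(2i+\varepsilon,2j+\eta)=s(c(i,j))(\varepsilon,\eta).
\]
Its {\it limit set} $\Lambda_s$ consists of the elements of $A^{\Z^2}$ that are, for every $n$, a translate of an element of $s^n(A^{\Z^2})$.
\end{df}

The limit set is a decreasing intersection of non-empty compact sets, hence it is non-empty.

\begin{thm}[Le Gloannec and Ollinger \cite{LO}]\label{lo}
For every $2\times2$ substitution $s$ on $A$, there are a $4$-way deterministic tile set $T$ and a map $\pi:T\too A$ such that $\Lambda_s$ is the set of all $\pi\circ\theta$, where $\theta$ is a tiling of $\Z^2$ by $T$. \qed
\end{thm}

\subsection{Square systems}

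\begin{df}\label{system}
\begin{enumerate}
\item A {\it square system} $Y$ is a finite graph, whose vertices are called {\it states} and whose edges are divided into {\it horizontal} and {\it vertical} ones, together with a set of {\it squares}. A square is a tuple $(b,l,r,t)$ of edges, its bottom, left, right and top. We require the following.
\begin{itemize}
\item The edges $b,t$ are horizontal, and the edges $l,r$ are vertical.
\item The words $br$ and $lt$ are paths with the same source and the same target.
\item A square is determined by each of its four {\it corners} $(b,l)$, $(b,r)$, $(l,t)$ and $(r,t)$.
\end{itemize}
The {\it degree} of $Y$ is its largest out-degree.
\item An {\it array} in $Y$ is a tiling by the squares of $Y$, where $(b,l,r,t)$ is regarded as a tile with $(\So,\We,\Ea,\No)=(b,l,r,t)$. An {\it $m\times n$ rectangle} is an array of width $m$ and height $n$. It {\it starts at} the state in its lower left corner.
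\end{enumerate}
\end{df}

Attach a $2$-cell to $Y$ along each square. The link of every state is a simple graph by the condition on corners, and it is bipartite. Hence the complex is non-positively curved, and the universal cover of each of its components is a CAT(0) square complex.

\begin{df}\label{unfold}
Let $q$ be a state of $Y$, and let $o$ be a lift of $q$ to the universal cover. We put $D(Y,q)=F(o)$. The {\it state} of a vertex of $D(Y,q)$ and the {\it colour} of an edge are their images in $Y$.
\end{df}

\begin{prop}[\cite{CC}]\label{domain}
The graph $D(Y,q)$ is the domain of a regular event structure, and $o$ is the empty configuration. \qed
\end{prop}

These event structures are {\it strongly regular} in the terminology of \cite{CC}. We will use the following standard facts about coverings and CAT(0) square complexes.
\begin{itemize}
\item A path $h$ in $Y$ that starts at the state of a vertex $v$ has a unique lift starting at $v$. We denote the target of the lift by $vh$. In particular, the degree of the event structure is at most that of $Y$.
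\item A rectangle that starts at the state of $v$ lifts to $F(v)$.
\item If $v$ and $v'$ have the same state, then a deck transformation gives a colour-preserving isomorphism $F(v)\too F(v')$.
\item Every $4$-cycle in the universal cover bounds a $2$-cell. Hence the squares of $D(Y,q)$ are exactly the lifts of squares of $Y$ that start in $D(Y,q)$.
\end{itemize}
By the last fact, one of any two concurrent events is horizontal and the other is vertical. Thus no three events are pairwise concurrent.

\section{No large rectangles $\Rightarrow$ a regular nice labelling}

In this section, we fix a square system $Y$ of degree $d$ and put $D=D(Y,q)$. We first define a nice labelling of $D$ by transporting labels across squares. Then we show that it is regular if $Y$ has no large rectangles. Definition \ref{system} is symmetric in the two directions, so every statement below has a counterpart with `horizontal' and `vertical' exchanged.

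\subsection{Transport of histories}

\begin{lem}\label{incoming}
A vertex of $D$ has at most one incoming horizontal edge and at most one incoming vertical edge in $D$. If it has both, then they are the top and the right edge of a square of $D$.
\end{lem}
\begin{proof}
Two distinct edges entering a configuration $c$ come from $c\setminus\{e\}$ and $c\setminus\{e'\}$, where $e$ and $e'$ are distinct maximal elements of $c$. Then $c\setminus\{e,e'\}$ is a configuration. Hence the two edges are the final edges of a square of $D$, that is, its top and its right edge.
\end{proof}

\begin{df}
\begin{enumerate}
\item By Lemma \ref{incoming}, there is a unique maximal vertical path in $D$ ending at a given vertex $v$. It is finite because configurations are finite. Its image $w(v)$ in $Y$ is the {\it history} of $v$.
\item Let $w$ be a vertical path in $Y$, and let $t$ be a horizontal edge leaving its target. If $w=w'l$ and there is a square $(b,l,r,t)$, we put
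\[
w*t=(w'*b)\,r.
\]
Otherwise, $w*t$ is the empty path at the target of $t$. This is well defined by induction on the length $|w|$, since the corner $(l,t)$ determines the square.
\item For a horizontal path $h=t_1\dots t_m$ leaving the target of $w$, we put $w*h=(\cdots(w*t_1)\cdots)*t_m$.
\item We denote by $w^{[N]}$ the final segment of $w$ of length $\min\{N,|w|\}$.
\end{enumerate}
\end{df}

In other words, we draw $h$ to the right of the upper end of $w$, and we fill in squares below $h$ for as long as possible. Then $w*h$ is the right side of the last column of squares.

\begin{lem}\label{transport}
For every $N\geq1$, the following hold whenever the terms are defined.
\begin{enumerate}
\item We have $w(vh)=w(v)*h$.
\item We have $(w*h)^{[N]}=w^{[N]}*h$.
\item If $|h|\geq N$ and $|w*h|\geq N$, then $Y$ has an $N\times N$ rectangle.
\end{enumerate}
\end{lem}
\begin{proof}
\begin{enumerate}
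\item We may suppose that $h$ is a single edge $t$, and we use induction on $|w(v)|$. Suppose that $v$ has an incoming vertical edge $u\to v$ of colour $l$, and that there is a square $(b,l,r,t)$. The lift of this square at $u$ lies in $D$, and its right edge goes from $ub$ to $vt$. Hence
\[
w(vt)=w(ub)\,r=(w(u)*b)\,r=w(v)*t.
\]
Otherwise, $vt$ has no incoming vertical edge by Lemma \ref{incoming}, and both sides are empty.
\item For a single edge $t$, the recursion reads $w$ from its end and produces one edge for each edge that it reads, until it stops. Hence the last $N$ edges of the result are those produced from the last $N$ edges of $w$. The general case follows by induction on $|h|$.
\item The operation $*\,t$ does not increase the length. Hence each of the $|h|$ steps uses a column of at least $N$ squares. The top $N$ squares of these columns form an $|h|\times N$ rectangle. \qedhere
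\end{enumerate}
\end{proof}

The next lemma locates the vertices of a future that have an incoming vertical edge from outside.

\begin{lem}\label{boundary}
Suppose that $x\in F(v)$ has an incoming vertical edge $z\to x$ in $D$ with $z\notin F(v)$. Then $x=vh$ for a horizontal path $h$.
\end{lem}
\begin{proof}
We use induction on the distance from $v$ to $x$. The case $x=v$ is clear. Otherwise, let $y\to x$ be the last edge of a shortest path from $v$ to $x$. Since $y\neq z$, Lemma \ref{incoming} shows that this edge is horizontal, and that there is a vertex $z'$ with a vertical edge $z'\to y$ and a horizontal edge $z'\to z$. We have $z'\notin F(v)$ because $z\notin F(v)$. Hence the induction hypothesis applies to $y$.
\end{proof}

\subsection{The transported labelling}

\begin{df}\label{labelling}
Fix a linear order on the edges of $Y$. For each vertical path $w$ in $Y$, we define an injection $\lambda_w$ from the set of horizontal edges leaving the target of $w$ to $\{1,\dots,d\}$.
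\begin{itemize}
\item If $w$ is empty, then $\lambda_w$ numbers these edges in increasing order.
\item If $w=w'l$, then we put $\lambda_w(t)=\lambda_{w'}(b)$ for every square $(b,l,r,t)$ with left edge $l$. The remaining edges receive, in increasing order, the smallest unused numbers.
\end{itemize}
The second rule is well defined because $(l,t)$ determines the square, and it is injective because $(b,l)$ does. We write $\lambda_v=\lambda_{w(v)}$, and we give the label $\lambda_v(t)$ to the horizontal edge of colour $t$ leaving $v$. We label the vertical edges in the symmetric way, using a disjoint copy of $\{1,\dots,d\}$. We call the result the {\it transported labelling} of $D$.
\end{df}

Note that $\lambda_{w'l}$ depends only on $\lambda_{w'}$ and $l$.

\begin{lem}\label{isnice}
The transported labelling is a nice labelling with at most $2d$ labels.
\end{lem}
\begin{proof}
The edges leaving a vertex have distinct labels by construction. Consider a square of $D$ with colours $(b,l,r,t)$ and left edge $u\to v$. Then $w(v)=w(u)l$, hence $\lambda_v(t)=\lambda_u(b)$. By symmetry, the two vertical edges also have the same label.
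\end{proof}

\begin{prop}\label{positive}
If $Y$ has no $N\times N$ rectangle for some $N$, then the transported labelling is regular.
\end{prop}
\begin{proof}
We define the {\it horizontal datum} of a vertex $v$ to be
\[
\Bigl(w(v)^{[N]},\ (\lambda_{vh})_{|h|<N}\Bigr),
\]
where $h$ runs over the horizontal paths of length less than $N$ leaving the state of $v$. It takes finitely many values, and it determines the state of $v$.

Suppose that $v$ and $v'$ have the same horizontal datum, and let $\varphi:F(v)\too F(v')$ be the colour-preserving isomorphism. We show that $\lambda_x=\lambda_{\varphi x}$ for all $x\in F(v)$, by induction on the distance from $v$ to $x$.

First suppose that $x=vh$ for a horizontal path $h$, so that $\varphi x=v'h$. If $|h|<N$, the equality is part of the assumption. If $|h|\geq N$, then $w(vh)$ and $w(v'h)$ have length less than $N$ by Lemma \ref{transport} (1) and (3). Hence Lemma \ref{transport} (1) and (2) give
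\[
w(vh)=w(v)^{[N]}*h=w(v')^{[N]}*h=w(v'h),
\]
and the equality follows.

Next suppose that $x$ has an incoming vertical edge $y\to x$ with $y\in F(v)$. Then $\varphi y\to\varphi x$ is a vertical edge of the same colour, and $\lambda_y=\lambda_{\varphi y}$ by induction. Hence $\lambda_x=\lambda_{\varphi x}$.

Finally, suppose that neither case applies to $x$. Then neither applies to $\varphi x$ in $F(v')$. By Lemma \ref{boundary}, the vertices $x$ and $\varphi x$ have no incoming vertical edge in $D$. Their histories are the empty path at the same state, so that $\lambda_x=\lambda_{\varphi x}$ again.

Thus $\varphi$ preserves the labels of the horizontal edges. By symmetry, it preserves those of the vertical edges if $v$ and $v'$ also have the same vertical datum. Hence the index is at most the number of pairs of data.
\end{proof}

\section{A regular nice labelling $\Rightarrow$ periodicity}

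In this section, we give the converse obstruction in the quantitative form that we need. Both steps follow \cite{CC}. We attach finite paths in order to make the colours visible in the domain, and then apply the pigeonhole principle.

\begin{df}
\begin{enumerate}
\item A square system is {\it plain} if every state has an outgoing edge, and no two edges have both the same source and the same target.
\item Let $Y$ be a plain square system with states $q_1,\dots,q_k$. The square system $Y^+$ is obtained by adding states $z_1,\dots,z_k$ and horizontal edges $q_i\to z_i$ for $1\leq i\leq k$ and $z_i\to z_{i-1}$ for $2\leq i\leq k$. We add no squares.
\end{enumerate}
\end{df}

The systems $Y$ and $Y^+$ have the same arrays, and the degree increases by one.

\begin{lem}\label{rigid}
Let $Y$ be plain. Then every graph isomorphism $\varphi$ between two futures in $D(Y^+,q)$ preserves the colours of edges.
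\end{lem}
\begin{proof}
The map $\varphi$ sends $F(x)$ onto $F(\varphi x)$ for every $x$. The future of a vertex of state $z_i$ has exactly $i$ vertices. The future of a vertex of state $q_i$ is infinite, since $Y$ has an infinite path starting at $q_i$ and a domain has no directed cycle. Hence $\varphi$ preserves the states $z_i$.

Among the vertices with infinite future, those of state $q_i$ are the ones with an edge to a vertex of state $z_i$. Hence $\varphi$ preserves all states. An edge of $Y^+$ is determined by its source and target, so $\varphi$ preserves colours.
\end{proof}

\begin{prop}\label{negative}
Let $Y$ be plain, and suppose that $D(Y^+,q)$ has a nice labelling of index at most $M$. If $Y$ has an $M\times M^{M+1}$ rectangle starting at $q$, then $Y$ has an array on $\Z^2$ that is periodic in both directions.
\end{prop}
\begin{proof}
Lift the rectangle to the domain, and denote its vertices by $v_{ij}$ for $0\leq i\leq M$ and $0\leq j\leq M^{M+1}$. Let $[v]$ be the class of the labelled future of $v$. The sequence $([v_{0j}],\dots,[v_{Mj}])$ takes at most $M^{M+1}$ values, so it is the same for some $j<j'$. Two of its entries, say those with indices $i<i'$, are equal. Hence
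\[
[v_{ij}]=[v_{ij'}]=[v_{i'j}].
\]

Consider the subrectangle with corners $v_{ij}$ and $v_{i'j'}$. Its bottom and top sides have the same sequence of labels, since opposite edges of a square have the same label. A path is determined by its source and its labels. Hence a label-preserving isomorphism $F(v_{ij})\too F(v_{ij'})$ sends the bottom side to the top side. By Lemma \ref{rigid}, these sides have the same colours. The same argument with $F(v_{ij})\too F(v_{i'j})$ applies to the left and right sides. Therefore copies of the subrectangle fit together to form a periodic array.
\end{proof}

\section{A tile set that compares addresses}

In this section, we construct the fixed tile set $T$. It does not depend on the instance of the domino problem.

\begin{df}
\begin{enumerate}
\item Suppose that the binary expansion of $i\in\NN$ has at least two ones. Its {\it address} $\ad(i)$ is the unique pair $(a,b)\in\NN^2$ such that
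\[
i\equiv 2^a+2^{a+b+1}\pmod{2^{a+b+2}}.
\]
Thus the two lowest ones of $i$ are in the positions $a$ and $a+b+1$.
\item For $i,j\in\NN$, we put $m(i,j)=\ad(j)-\ad(i)$ if both addresses are defined and this difference is $(0,0)$, $(1,0)$ or $(0,1)$. Otherwise, we put $m(i,j)=\bot$.
\item An {\it $n$-block} is a map of the form
\[
(i,j)\mapsto m(2^nI+i,\,2^nJ+j),\qquad 0\leq i,j<2^n,
\]
with $I,J\in\NN$.
\end{enumerate}
\end{df}

\begin{lem}\label{fixed}
There are a $4$-way deterministic tile set $T$ and a map
\[
\mu:T\too\{(0,0),(1,0),(0,1),\bot\}
\]
with the following properties.
\begin{enumerate}
\item The set $T$ tiles $\Z^2$.
\item For every tiling $\theta$ of $\Z^2$ by $T$ and every $n$, the array $\mu\circ\theta$ contains a translate of an $n$-block.
\end{enumerate}
\end{lem}
\begin{proof}
We use the standard passage from automata to substitutions \cite{AS}. Write a pair $(i,j)$ as a word over $\{0,1\}^2$, allowing leading zeros. The three values of $m(i,j)$ other than $\bot$ describe the positions of the two lowest ones of $j$ relative to those of $i$:
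\begin{itemize}
\item for $(0,0)$, both positions are the same;
\item for $(1,0)$, both positions are higher by one;
\item for $(0,1)$, the first position is the same and the second is higher by one.
\end{itemize}
Each condition defines a regular language, in either reading direction. Hence $m$ is computed by a deterministic finite automaton with output that reads the most significant digits first. Let $A$ be its set of reachable states, $\delta$ its transition function and $\kappa$ its output function. We define a substitution on $A$ by
\[
s(a)(\varepsilon,\eta)=\delta(a,(\varepsilon,\eta)).
\]

The entry $s^n(a)(i,j)$ is the state reached from $a$ by reading the $n$ digits of $(i,j)$. If $a$ is reached from the initial state by a word representing $(I,J)$, we obtain
\[
\kappa\bigl(s^n(a)(i,j)\bigr)=m(2^nI+i,\,2^nJ+j).
\]
Thus $\kappa\circ s^n(a)$ is an $n$-block for every $a\in A$.

Take $T$ and $\pi$ from Theorem \ref{lo}, and put $\mu=\kappa\circ\pi$. Property (1) holds because $\Lambda_s$ is non-empty. Property (2) holds because every element of $\Lambda_s$ contains a translate of some $s^n(a)$.
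\end{proof}

We fix $T$ and $\mu$ from now on. Every tiling by $T$ contains the adjacency table of an arbitrarily large grid, in the following sense.

\begin{lem}\label{table}
Let $\theta$ be a tiling of $\Z^2$ by $T$, and let $k\in\NN$. Then there are integers $i_p$ and $j_p$ for $p\in\{0,\dots,k\}^2$ such that
\[
\mu\theta(i_p,j_{p'})=
\begin{cases}
p'-p & \text{if } p'-p\in\{(0,0),(1,0),(0,1)\},\\
\bot & \text{otherwise.}
\end{cases}
\]
\end{lem}
\begin{proof}
Put $n=2k+2$. After a translation, we may suppose that $\mu\circ\theta$ is an $n$-block on $\{0,\dots,2^n-1\}^2$. For $p=(a,b)$, put $i_p=j_p=2^a+2^{a+b+1}$. This number is less than $2^n$, and $\ad(2^nI+i_p)=p$ for every $I\in\NN$. The formula now follows from the definition of $m$.
\end{proof}

\begin{cor}\label{aperiodic}
No tiling of $\Z^2$ by $T$ is periodic in the horizontal direction.
\end{cor}
\begin{proof}
Among the columns $i_p$ of Lemma \ref{table}, only the column $i_{p'}$ has the value $(0,0)$ in the row $j_{p'}$. Hence these columns are pairwise different. Since $k$ is arbitrary, the tiling has infinitely many different columns.
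\end{proof}

Next we place an arbitrary tile set on the rows and the columns. Layers that are constant along one direction are a familiar device in the theory of tilings; see for example \cite{DRS}.

\begin{df}
Let $\tau$ be a tile set.
\begin{enumerate}
\item A triple $(u,x,y)\in T\times\tau\times\tau$ is {\it admissible} if it satisfies the following.
\begin{itemize}
\item If $\mu(u)=(0,0)$, then $x=y$.
\item If $\mu(u)=(1,0)$, then $\Ea x=\We y$.
\item If $\mu(u)=(0,1)$, then $\No x=\So y$.
\end{itemize}
\item Let $P,P'\subset\Z$ be intervals. A {\it $\tau$-decorated tiling} of $P\times P'$ is a tiling $\theta$ by $T$ together with families $(x_i)_{i\in P}$ and $(y_j)_{j\in P'}$ in $\tau$ such that $(\theta(i,j),x_i,y_j)$ is admissible for all $i$ and $j$.
\end{enumerate}
\end{df}

\begin{prop}\label{decorated}
\begin{enumerate}
\item If $\tau$ tiles $\Z^2$, then arbitrarily large squares have $\tau$-decorated tilings.
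\item If $\Z^2$ has a $\tau$-decorated tiling, then $\tau$ tiles $\Z^2$.
\end{enumerate}
\end{prop}
\begin{proof}
\begin{enumerate}
\item Let $\xi$ be a tiling of $\Z^2$ by $\tau$. By Lemma \ref{fixed}, there is a tiling $\theta$ of $\{0,\dots,2^n-1\}^2$ by $T$ such that $\mu\circ\theta$ is an $n$-block, say with parameters $I$ and $J$. Put
\[
x_i=\xi(\ad(2^nI+i)),\qquad y_j=\xi(\ad(2^nJ+j))
\]
whenever the address is defined, and choose the other $x_i$ and $y_j$ arbitrarily. If $\mu\theta(i,j)\neq\bot$, then both addresses are defined and their difference is $\mu\theta(i,j)$. Hence all triples are admissible.
\item Given $k$, take $i_p$ and $j_p$ as in Lemma \ref{table}. The admissibility at $(i_p,j_p)$ gives $x_{i_p}=y_{j_p}$, and we denote this tile by $\xi(p)$. The admissibility at $(i_p,j_{p'})$ for $p'-p=(1,0)$ and $p'-p=(0,1)$ says that $\xi$ is a tiling of $\{0,\dots,k\}^2$. Hence $\tau$ tiles $\Z^2$ by compactness. \qedhere
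\end{enumerate}
\end{proof}

\section{Undecidability}

In this section, we turn decorated tilings into the arrays of a square system of bounded degree, and then prove the main theorem. The idea is to replace each side of a tile of $T$ by a binary tree, in which a tile of $\tau$ is chosen step by step.

\subsection{The square system $Y_\tau$}

\begin{df}
Let $\tau$ be a tile set. Take a finite rooted tree, directed away from the root, in which every vertex has at most two children, the leaves are the elements of $\tau$, and all leaves have the same positive depth. Add a vertex $\alpha$ with an edge to the root, and a vertex $\omega$ with an edge $e_x:x\to\omega$ from each leaf $x$. We denote the resulting graph by $\Gamma$. Its vertices other than $\alpha$ and $\omega$ are called {\it inner}.
\end{df}

The paths from $\alpha$ to $\omega$ correspond to the elements of $\tau$, and they have a common length $L$. Every edge of $\Gamma$ has an inner endpoint.

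\begin{df}\label{ytau}
We construct $Y_\tau$ as follows.
\begin{enumerate}
\item Take a copy $\Gamma_c$ of $\Gamma$ for every colour $c$ of $T$. Its edges are horizontal or vertical according to $c$. Identify the vertices $\alpha$ and $\omega$ of all these copies to a single state $\star$.
\item Take a copy $B_u$ of the square complex $\Gamma\times\Gamma$ for every $u\in T$, where the first factor is horizontal. Glue its four sides
\[
\Gamma\times\{\alpha\},\quad \Gamma\times\{\omega\},\quad \{\alpha\}\times\Gamma,\quad \{\omega\}\times\Gamma
\]
to $\Gamma_{\So u}$, $\Gamma_{\No u}$, $\Gamma_{\We u}$ and $\Gamma_{\Ea u}$, respectively.
\item For edges $e$ and $f$ of $\Gamma$, denote the square $e\times f$ of $B_u$ by $[u,e,f]$. Delete the square $[u,e_x,e_y]$, keeping its edges, whenever $(u,x,y)$ is not admissible.
\end{enumerate}
\end{df}

\begin{lem}\label{issystem}
The complex $Y_\tau$ is a plain square system of degree at most $4|T|$. It can be computed from $\tau$.
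\end{lem}
\begin{proof}
We first check that each corner determines the square $[u,e,f]$. Every edge of $Y_\tau$ is a copy of a well defined edge of $\Gamma$, so the corner determines $e$ and $f$. If one of its two edges is not on a side of $B_u$, then this edge belongs to no other $B_{u'}$, and it determines $u$. Otherwise, the two edges lie on two adjacent sides of $B_u$, and the kind of the corner tells us which sides these are. Then the edges determine the colours of two specified adjacent sides of $u$. They determine $u$ because $T$ is $4$-way deterministic.

Every state has an outgoing edge. An edge of $\Gamma_c$ has an inner endpoint, and an inner vertex of $\Gamma_c$ has pairwise distinct neighbours in $\Gamma_c$. Any other edge has an endpoint $(p,p')\in B_u$ with both $p$ and $p'$ inner. The neighbours of such a vertex remain distinct after the gluing. Indeed, since the root is not a leaf, at most one of them lies on a horizontal side and at most one lies on a vertical side, and none of them is $\star$. Hence $Y_\tau$ is plain.

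The out-degree of $\star$ is the number of colours of $T$, which is at most $4|T|$. An inner vertex of $\Gamma_c$ has at most two outgoing edges in $\Gamma_c$, and at most one more for each $u\in T$. Every other state has out-degree at most $4$. The computability is clear from the construction.
\end{proof}

\begin{lem}\label{arrays}
\begin{enumerate}
\item A $\tau$-decorated tiling of an $n\times n$ square gives an $nL\times nL$ rectangle in $Y_\tau$ starting at $\star$.
\item An array on $\Z^2$ in $Y_\tau$ gives a $\tau$-decorated tiling of $\Z^2$. If the array is periodic in the horizontal direction, then so is the tiling.
\end{enumerate}
\end{lem}
\begin{proof}
\begin{enumerate}
\item Replace the cell $(i,j)$ by the product, in $B_{\theta(i,j)}$, of the paths from $\alpha$ to $\omega$ through $x_i$ and through $y_j$. None of its squares was deleted, since $(\theta(i,j),x_i,y_j)$ is admissible. These $L\times L$ rectangles fit together because $\theta$ is a tiling.
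\item Let $[u',e',f']$ be the right neighbour of $[u,e,f]$ in the array. Their common edge shows that $f'=f$. If the target $p$ of $e$ is inner, then this edge is $\{p\}\times f$ in $B_u$, so that $u'=u$ and $e'$ starts at $p$. If $p=\omega$, then the edge lies in $\Gamma_{\Ea u}$, so that $e'$ starts at $\alpha$ and $\We u'=\Ea u$. The symmetric statement holds for upper neighbours.

Thus $e$ depends only on the column, and its values along a row form a concatenation of paths from $\alpha$ to $\omega$. The symmetric statement holds for $f$. These paths cut the array into $L\times L$ cells. They give a leaf $x_i$ for each column of cells and a leaf $y_j$ for each row of cells. The tile $u$ has a constant value $\theta(i,j)$ on each cell, and $\theta$ is a tiling by $T$. The upper right square of the cell is $[\theta(i,j),e_{x_i},e_{y_j}]$, so the corresponding triple is admissible.

If the array has a horizontal period $n$, then it also has the period $nL$, and $\theta$ has the period $n$. \qedhere
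\end{enumerate}
\end{proof}

\subsection{The reduction}

\begin{prop}\label{reduction}
Let $\tau$ be a tile set, and put $D_\tau=D(Y_\tau^+,\star)$.
\begin{enumerate}
\item If $\tau$ tiles $\Z^2$, then $Y_\tau$ has rectangles of all sizes starting at $\star$.
\item If $Y_\tau$ has an $M\times M^{M+1}$ rectangle starting at $\star$, then $D_\tau$ has no nice labelling of index at most $M$.
\item The domain $D_\tau$ has a regular nice labelling if and only if $\tau$ does not tile $\Z^2$.
\end{enumerate}
\end{prop}
\begin{proof}
\begin{enumerate}
\item This follows from Proposition \ref{decorated} (1) and Lemma \ref{arrays} (1).
\item Otherwise, Proposition \ref{negative} gives a periodic array in $Y_\tau$. By Lemma \ref{arrays} (2), we obtain a horizontally periodic tiling by $T$, which contradicts Corollary \ref{aperiodic}.
\item If $\tau$ tiles $\Z^2$, then there is no regular nice labelling by (1) and (2). Suppose that $\tau$ does not tile $\Z^2$. By Proposition \ref{decorated} (2) and Lemma \ref{arrays} (2), the system $Y_\tau$ has no array on $\Z^2$. By compactness, it has no $N\times N$ rectangle for some $N$, and the same is true of $Y_\tau^+$. Hence Proposition \ref{positive} applies. \qedhere
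\end{enumerate}
\end{proof}

\begin{thm}\label{main}
Put $\Delta=4|T|+1$. No algorithm decides, given a square system $Y$ of degree at most $\Delta$ and a state $q$, whether $D(Y,q)$ has a regular nice labelling.
\end{thm}
\begin{proof}
By Lemma \ref{issystem}, the system $Y_\tau^+$ has degree at most $\Delta$ and is computable from $\tau$. By Proposition \ref{reduction} (3), such an algorithm would decide whether $\tau$ tiles $\Z^2$. This contradicts Theorem \ref{berger}.
\end{proof}

Together with Theorem \ref{nets}, this gives the following.

\begin{cor}\label{netcor}
No algorithm decides, given a square system $Y$ of degree at most $\Delta$ and a state $q$, whether the event structure with domain $D(Y,q)$ is the unfolding of a finite $1$-safe Petri net. \qed
\end{cor}

\begin{cor}\label{size}
Consider the square systems $Y$ of degree at most $\Delta$ and the states $q$ for which $D(Y,q)$ has a regular nice labelling. No computable function of the size of $Y$ bounds the least index of such a labelling. The same is true of the least number of places of a $1$-safe net with this unfolding.
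\end{cor}
\begin{proof}
Suppose that there is a computable bound on the least index. Given $\tau$, compute this bound $M\geq1$ for $Y_\tau^+$, and check whether $Y_\tau$ has an $M\times M^{M+1}$ rectangle starting at $\star$.

If it has none, then $\tau$ does not tile $\Z^2$ by Proposition \ref{reduction} (1). If it has one, then $D_\tau$ has no nice labelling of index at most $M$ by Proposition \ref{reduction} (2). By the choice of $M$, it then has no regular nice labelling at all, and $\tau$ tiles $\Z^2$ by Proposition \ref{reduction} (3). This contradicts Theorem \ref{berger}.

The statement for nets follows, since a net with $n$ places gives a nice labelling of index at most $2^n$.
\end{proof}

\begin{rem}
The constant $\Delta$ comes from one application of Theorem \ref{lo}. We have not tried to make it small, and we do not determine the least degree for which the problem is undecidable.
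\end{rem}

\begin{thebibliography}{99}
\bibitem{Ag} I. Agol, The virtual Haken conjecture, with an appendix by I. Agol, D. Groves and J. Manning, {\it Doc. Math.} 18 (2013).
\bibitem{AS} J.-P. Allouche and J. Shallit, {\it Automatic Sequences: Theory, Applications, Generalizations}, Cambridge University Press, 2003.
\bibitem{BDR} E. Badouel, Ph. Darondeau and J.-C. Raoult, Context-free event domains are recognizable, {\it Inform. and Comput.} 149 (1999).
\bibitem{Be} R. Berger, The undecidability of the domino problem, {\it Mem. Amer. Math. Soc.} 66 (1966).
\bibitem{CC} J. Chalopin and V. Chepoi, A counterexample to Thiagarajan's conjecture on regular event structures, {\it J. Comput. System Sci.} 113 (2020).
\bibitem{DRS} B. Durand, A. Romashchenko and A. Shen, Fixed-point tile sets and their applications, {\it J. Comput. System Sci.} 78 (2012).
\bibitem{HW} F. Haglund and D. T. Wise, Special cube complexes, {\it Geom. Funct. Anal.} 17 (2008).
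\bibitem{KP} J. Kari and P. Papasoglu, Deterministic aperiodic tile sets, {\it Geom. Funct. Anal.} 9 (1999).
\bibitem{LO} B. Le Gloannec and N. Ollinger, Substitutions and strongly deterministic tilesets, in {\it How the World Computes (CiE 2012)}, Lecture Notes in Comput. Sci. 7318, Springer, 2012.
\bibitem{Lu} V. Lukkarila, The 4-way deterministic tiling problem is undecidable, {\it Theoret. Comput. Sci.} 410 (2009).
\bibitem{Mo} R. Morin, Concurrent automata vs. asynchronous systems, in {\it Mathematical Foundations of Computer Science 2005}, Lecture Notes in Comput. Sci. 3618, Springer, 2005.
\bibitem{NPW} M. Nielsen, G. Plotkin and G. Winskel, Petri nets, event structures and domains, Part I, {\it Theoret. Comput. Sci.} 13 (1981).
\bibitem{NT} M. Nielsen and P. S. Thiagarajan, Regular event structures and finite Petri nets: the conflict-free case, in {\it Application and Theory of Petri Nets 2002}, Lecture Notes in Comput. Sci. 2360, Springer, 2002.
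\bibitem{Th} P. S. Thiagarajan, Regular event structures and finite Petri nets: a conjecture, in {\it Formal and Natural Computing}, Lecture Notes in Comput. Sci. 2300, Springer, 2002.
\bibitem{Wi} D. T. Wise, Complete square complexes, {\it Comment. Math. Helv.} 82 (2007).
\end{thebibliography}

\end{document}
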